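\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\M}{\mathsf M}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\Aut}{Aut}

\title{Counting Plane Curves of High Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N_{d,g}$ be the number of irreducible plane curves of degree $d$ and genus $g$ through $3d+g-1$ generic points. Its growth in $d$ is known when the genus or the number of nodes is fixed. We determine $N_{d,g}$ up to a factor $e^{o(d+g)}$ over the whole range of genera. When $g/d$ tends to any finite limit, the answer is governed by one function $A(x)$, which is computed from the numbers of rational curves and the Gamma class of $\PP^2$. We also show that the genus $g$ Gromov--Witten potential of $\PP^2$ equals $(2g)!\,A(x)^{-2g}e^{o(g)}$ for every real $x$ below its abscissa of convergence. The proofs are a large deviation analysis of floor diagrams.
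\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection*{Plane Curves of Large Degree}

For $0\le g\le\binom{d-1}{2}$, the Gromov--Witten invariant $N_{d,g}$ is the number of irreducible curves of degree $d$ and geometric genus $g$ through $3d+g-1$ generic points of $\PP^2$. Each of these positive integers can be computed, for instance by the Caporaso--Harris recursion \cite{CH} or by floor diagrams \cite{BM1,FM}. The algorithms do not answer a question that goes back to P.~Di Francesco and C.~Itzykson \cite{DI}:
\begin{center}
\emph{How large is $N_{d,g}$ when $d$ is large?}
\end{center}

Answers are known at the two ends of the range. Let $\delta=\binom{d-1}{2}-g$ be the number of nodes. For $d\ge\delta+2$, the count is given by a node polynomial of degree $2\delta$ in $d$, by work of S.~Fomin and G.~Mikhalkin \cite{FM} and F.~Block \cite{Bl}; see also \cite{Go,KST,Tz}. At the other end, put
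\[
P_{d,g}=\frac{N_{d,g}}{(3d+g-1)!},\qquad F_g(x)=\sum_{d\ge1}P_{d,g}\,e^{dx}.
\]
Di Francesco and Itzykson conjectured that, for fixed $g$,
\begin{equation}\label{eq:fixed}
P_{d,g}\sim c_g\,d^{(5g-7)/2}e^{-dx_0},\qquad c_g>0,\quad x_0\approx1.9804 .
\end{equation}
This was proved by G.~Tian and D.~Wei \cite{TW} for $g\le1$, and in 2026 by S.~Guo, G.~Tian and T.~Xu \cite{GTX} for each fixed $g$. In this paper $g$ is allowed to grow with $d$ at any rate.

\subsection*{Main Results}

Let $H$ be the hyperplane class and let
\[
J(\tau,z)=1+\frac{\tau}{z}+\sum_{d,n}\sum_{a=0}^2\frac1{n!}\Big\langle\tau,\dots,\tau,\frac{H^a}{z(z-\psi)}\Big\rangle_{0,n+1,d}H^{2-a}
\]
be the $J$-function of $\PP^2$. The quantum differential equation determines $J(xH+H^2,z)$ from Kontsevich's numbers $N_{d,0}$, and shows that it converges for $x<x_0$. Regard it as a quadratic polynomial in $H$ and define, for $\hbar>0$,
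\[
Z(\hbar,x)=\Res_{s=0}\ \Gamma(s)^3\,\hbar^{3s}\,J(xH+H^2,-\hbar)\big|_{H=\hbar s}.
\]
Up to normalization, $Z$ is the central charge of the structure sheaf in H.~Iritani's Gamma integral structure \cite{Ir}.

\begin{theorem}\label{thm:potential}
For every $x<x_0$ there is a unique continuous function $\cA(\cdot,x)$ of polynomial growth on $[0,\infty)$ such that
\begin{equation}\label{eq:laplace}
\int_0^\infty e^{-\lambda/\hbar}\cA(\lambda,x)\,d\lambda=\frac{\hbar^{3/2}}{\sqrt{2\pi}}\,Z(\hbar,x).
\end{equation}
It attains a positive maximum $A(x)=\max_\lambda\cA(\lambda,x)$, and
\[
F_g(x)=(2g)!\;A(x)^{-2g}\,e^{o(g)}\qquad(g\to\infty).
\]
The function $-\log A$ is convex and continuously differentiable.
\end{theorem}

Thus genus zero data give the exact radius of convergence of the Borel transform of the genus expansion. The same function counts curves whose genus is any multiple of the degree.

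\begin{theorem}\label{thm:linear}
For every $K>0$, uniformly for $0\le g\le Kd$ as $d\to\infty$,
\[
N_{d,g}=(3d+g-1)!\,(2g)!\,\exp\Big(-\sup_{x<x_0}\big(dx+2g\log A(x)\big)+o(d)\Big).
\]
\end{theorem}

The remaining range is easier. Let
\[
D(s)=\sum_{w,\ell\ge1}w^2\ell\,e^{-sw\ell}.
\]
This is the quasimodular form $DG_2$ of the G\"ottsche--Yau--Zaslow formula \cite{Go}, evaluated at $q=e^{-s}$.

\begin{theorem}\label{thm:large}
If $g/d\to\infty$ and $g\le\binom{d-1}2$, then
\[
N_{d,g}=\frac{(3d+g-1)!}{g!}\,\exp\Big(\min_{s>0}\big(g\log D(s)+\tfrac12sd^2\big)+o(g)\Big).
\]
\end{theorem}

Every sequence of pairs $(d,g)$ with $d\to\infty$ has a subsequence covered by Theorem~\ref{thm:linear} or Theorem~\ref{thm:large}. So the question above is settled to exponential order in the number of point conditions. We do not determine the subexponential factors.

\begin{remark}
The following formal check is not used later. As $x\to-\infty$, the leading part of $\cA$ is $\frac{\sqrt2}{\pi}(\frac12x^2\lambda^{1/2}-\frac23\lambda^{3/2})$, with maximum $\sqrt2|x|^3/(6\pi)$. Inserting this in Theorem~\ref{thm:linear} gives $P_{d,g}\approx(\pi^2e^4d^6/(648g^4))^g$. Since $D(s)\sim\pi^2/(3s^3)$, Theorem~\ref{thm:large} gives the same expression for $d\ll g\ll d^2$. The proofs of the two theorems are independent.
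\end{remark}

As in \cite{Bl,FM}, we cut floor diagrams into pieces that can be counted separately. The pieces are now the $2$-core of the diagram and the trees hanging from it. The generating function of the trees solves the dispersionless Toda equation. The core behaves like a single particle moving in this background, and $A(x)$ is the action of its trajectory.

Section~\ref{sec:diagrams} sets up floor diagrams in continuous time. Section~\ref{sec:trees} treats the trees, and Section~\ref{sec:blocks} counts short pieces of the core. In Section~\ref{sec:action} we solve the resulting variational problem and identify its value with $A(x)$. Theorems~\ref{thm:potential} and~\ref{thm:linear} are proved in Section~\ref{sec:proofs}, and Theorem~\ref{thm:large} in Section~\ref{sec:large}.

\subsection*{Competing Approaches: Floor Diagrams vs.\ Reconstruction}

The proof of \eqref{eq:fixed} in \cite{GTX} uses the Givental--Teleman formula near $x_0$. That formula is a signed sum over stable graphs, whose number grows factorially with $g$. Floor diagrams give a sum of positive terms, and we rely on positivity throughout.

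For triangulations, the analogue of Theorem~\ref{thm:linear} is due to T.~Budzinski and B.~Louf \cite{BL}. For disconnected Hurwitz numbers see \cite{CLW}. Those proofs use the Goulden--Jackson recursion and the Frobenius formula. Upper bounds of the form $C^g(2g)!$ for topological recursion are proved in \cite{BEG}. The expectation that the best constant is a period comes from string theory; see \cite{MSW} and the numerical work \cite{CSV}.

\subsection*{Related work}

The transfer operator of Section~\ref{sec:blocks} is that of Y.~Cooper and R.~Pandharipande \cite{CP}; its relation to floor diagrams is explained in \cite{BG}. A Hamiltonian description of rational plane curves, akin to our tree equations, appears in \cite{EGH}. The energy estimate in Proposition~\ref{prop:perron} is of a type known for Riesz gases \cite{HSV}. Proposition~\ref{prop:mirror} follows S.~Barannikov's method \cite{Ba} and is close to M.~Gross's tropical mirror of $\PP^2$ \cite{Gr}.

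\section{Timed Floor Diagrams}\label{sec:diagrams}

\begin{definition}
A \emph{timed graph} on an interval consists of finitely many points of the interval (vertices, or times) and a finite multiset of edges $s\to t$, $s<t$, with positive integer weights $w$. It may also have weighted half-edges, each entering or leaving one vertex. The \emph{divergence} of a vertex is its outgoing weight minus its incoming weight.

A \emph{floor diagram} is a connected timed graph on $[0,1]$ with all divergences equal to $1$, whose half-edges (\emph{legs}) are outgoing of weight $1$. Its \emph{degree} $d$ is the number of vertices, and its \emph{genus} $g$ is its first Betti number.
\end{definition}

A floor diagram has $d$ legs and $d+g-1$ edges. The edges passing over a given time have total weight at most the number of earlier vertices. A \emph{marking} extends the order of the vertices to a linear order of all vertices, edges and legs, with each edge between its ends and each leg after its vertex.

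\begin{theorem}[\cite{BM1}, {\cite[Theorem 1.6]{FM}}]\label{thm:floor}
The number $N_{d,g}$ is the sum of $\prod_{\rm edges}w^2$ over the combinatorial types of marked floor diagrams of degree $d$ and genus $g$.
\end{theorem}

Suppose that factors are assigned to vertices, edges and half-edges. The \emph{mass} of a class of timed graphs is obtained by multiplying the factors, dividing by $k!$ for each family of $k$ identical edges or half-edges, integrating over the ordered times, and summing. Equivalently, one sums over ordered lists of the edges of a given kind and divides by the factorial of their number. Unless we say otherwise, an edge $s\to t$ has factor $w^2(t-s)$ and a leg at $t$ has factor $1-t$.

Each linear order of $3d+g-1$ points of $[0,1]$ has volume $1/(3d+g-1)!$. Hence \emph{$P_{d,g}$ is the mass of the floor diagrams of degree $d$ and genus $g$.}

\begin{lemma}\label{lem:glue}
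If $d=d_1+d_2$ and $g=g_1+g_2$, then $P_{d,g}\ge P_{d_1,g_1}P_{d_2,g_2}/(2(3d+g)^2)$.
\end{lemma}

\begin{proof}
Shuffle two marked diagrams, and let $j$ be the last vertex. In the diagram not containing $j$, replace the first leg by an edge to $j$ of weight $1$, marked just before $j$. Add a leg at $j$, marked last. Each marked diagram arises in at most $2(3d+g)$ ways. Counting shuffles gives the claim.
\end{proof}

\begin{lemma}\label{lem:crude}
For every $K$ there is $c>0$ such that $P_{d,g}\ge c^d(2g)!$ for $g\le Kd$ and $d$ large.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:glue} we may assume $d=2h$. Take the path whose $j$th edge has weight $\min(j,2h-j)$. Put two legs at each of its last $h$ vertices, and mark all legs at the end. Create genus $g$ by splitting edges of weight $w\ge h/2$ into $p\le2K+2$ parallel edges. Such a splitting replaces $w^2$ by at least $c\,w^{3p-1}$. Thus $N_{d,g}\ge c^dd^{3d+3g}$, for a smaller $c$.
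\end{proof}

\section{Trees}\label{sec:trees}

Fix $x<x_0$ and give each vertex the factor $Q=e^x$. Let $a_w(t)$ be the mass of the trees that can be attached to a given vertex at time $t$ by an edge of weight $w$ entering that vertex. The trees have legs, and their vertices have divergence $1$. The factor of the attaching edge is included. Define $b_w(t)$ likewise for an edge leaving the given vertex, and include a single leg in $b_1$. Put
\[
U(t,\theta)=Qe^{-\theta}\exp\sum_{w\ge1}\big(a_w(t)e^{-w\theta}+b_w(t)e^{w\theta}\big)=\sum_{k\in\ZZ}U_k(t)e^{-k\theta}.
\]
Then $U_k(t)$ is the mass of a vertex, with trees and legs attached, that needs further edges of net outflow $k$ to have divergence $1$. Therefore
\begin{equation}\label{eq:trees}
\begin{split}
a_w(t)&=w^2\int_0^t(t-s)U_w(s)\,ds,\\
b_w(t)&=\delta_{w1}(1-t)+w^2\int_t^1(s-t)U_{-w}(s)\,ds.
\end{split}
\end{equation}
The $a_w$ increase and the $b_w$ decrease. Define lower semicontinuous functions with values in $[0,\infty]$ by
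\[
v=\sum_{w\ge1}\frac{a_w'(t)e^{-w\theta}-b_w'(t)e^{w\theta}}{w},\qquad c=\sqrt U,\qquad r=v+2c .
\]
They are convex in $\theta$. Let $\Omega$ be the interior of $\{U<\infty\}$ in $[0,1]\times\RR$, and put
\[
\theta_-(t)=\limsup_w\tfrac1w\log a_w(t),\qquad \theta_+(t)=-\limsup_w\tfrac1w\log b_w(t).
\]
The words ``above'' and ``below'' refer to the coordinate $\theta$.

The same definitions make sense on $[0,T]$, with leg factor $T-t$. Counting powers of $T$ gives
\begin{equation}\label{eq:scaling}
U^{x,T}(Tt,\theta)=T^{-2}\,U^{x+3\log T,\,1}(t,\theta+\log T),
\end{equation}
and the same for $v$, with $T^{-1}$ in place of $T^{-2}$.

\begin{lemma}\label{lem:domain}
\begin{enumerate}
\item We have $\liminf_w\frac1w\log a_w(t')\ge\theta_-(t)$ for $t'>t$, and $\liminf_w\frac1w\log b_w(t')\ge-\theta_+(t)$ for $t'<t$.
\item The set $\Omega$ contains the graph of a continuous function on $[0,1]$. A compact subset of $\Omega$ stays in $\Omega$ when $x$ is varied slightly, and there $U$ and $v$ are analytic in $x$.
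\item On $\Omega$ the functions $U,v$ are smooth, $r_{\theta\theta}>0$, and
\begin{equation}\label{eq:toda}
(\log U)_t=-v_\theta,\qquad v_t=-U_\theta,\qquad r_t+c\,r_\theta=0 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix $w_0\ge3$ and write $w=m(w_0+1)+j$ with $0\le j\le w_0$. Take a path with $p=m+j$ vertices in $(t,t')$, and let a tree enter each of the first $m$ by an edge of weight $w_0$. The $i$th edge of the path has weight at least $i$. So
\[
a_w(t')\ge a_{w_0}(t)^m\,Q^p\,(t'-t)^{2p}\,p!^2/(2p)! .
\]
Let $w\to\infty$, and then $w_0\to\infty$. For $b_w$ reverse time. A vertex with an outgoing tree now adds $w_0-1$ to the weight, and a vertex with two legs adds $1$. This also shows that $\theta_-(t)>-\infty$ for $t>0$ and $\theta_+(t)<\infty$ for $t<1$.

(2) Let $t\le s+\eta$. Take trees counted by $a_w(t)$ and $b_w(s)$, the latter not a single leg. Shift the second one by $2\eta$ in time and fuse the attaching edges. The result is a diagram of genus $0$ and degree $d\ge w$ on $[0,1+2\eta]$, with a distinguished edge of length at least $\eta$. For small $\eta$ the series $\sum_dd\,P_{d,0}(Qe^\eta)^d(1+2\eta)^{3d}$ converges. Hence all $a_w,b_w$ are finite, and $a_w(t)b_w(s)\le Cw^2e^{-\eta w}$. By (1), $\Omega$ meets each vertical line. Convexity and a partition of unity give the graph.

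The claim about varying $x$ follows from H\"older's inequality. Indeed, $\log U$ is jointly convex in $(x,\theta)$, and a graph exists for any $x_1\in(x,x_0)$.

(3) By monotonicity in $t$, the function $U$ is locally bounded on $\Omega$. So $U_k(t)e^{-k\theta}$ decays exponentially in $|k|$, locally uniformly. We may therefore differentiate termwise, using $a_w''=w^2U_w$ and $b_w''=w^2U_{-w}$. This gives the first two equations. The first one implies $r_t+cr_\theta=v_t+U_\theta$.
\end{proof}

We control the boundary of $\Omega$ by truncation. Let $a_w^N$ be the part of $a_w$ coming from trees with at most $N$ vertices. Define $U^N,v^N,c^N,r^N$ from $a_w^N$ and the full $b_w$. They are smooth below any path in $\Omega$, and increase to $U,v,c,r$. We have $(a^N_w)''\le w^2U^N_w$ and $b_w''\ge w^2U^N_{-w}$, so
\[
r^N_t+c^Nr^N_\theta=v^N_t+U^N_\theta\le0 .
\]
Let $\gamma^N$ solve $\dot\gamma^N=c^N(t,\gamma^N)$ forward in time from a point where $r\le\lambda$. As long as it stays below a path in $\Omega$,
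\begin{equation}\label{eq:trunc}
v^N(t,\gamma^N)+2\dot\gamma^N\le\lambda,\qquad\text{and hence}\qquad\theta_-(t)\le\liminf_N\gamma^N(t).
\end{equation}
The second inequality uses $a_w\le a_w'$. Truncating the $b_w$, by the number of vertices and legs, gives the mirror statement backward in time.

\begin{lemma}\label{lem:valley}
There is a path $\theta_*:[0,1]\to\RR$ in $\Omega$, the \emph{valley}, along which $\dot\theta_*=c$, $r_\theta=0$, and $r$ equals a constant $r_*$. The half-lines $\{0\}\times(-\infty,\theta_*(0)]$ and $\{1\}\times[\theta_*(1),\infty)$ lie in $\Omega$.
\end{lemma}

\begin{proof}
By \eqref{eq:trunc}, $\theta_-(t)\to-\infty$ as $t\to0$. Likewise $\theta_+(t)\to\infty$ as $t\to1$. So $\Omega$ contains a lower half-line at $t=0$ and an upper half-line at $t=1$, and $r\to\infty$ along both. Choose a path $\kappa$ in $\Omega$ with $r_\theta<0$ at its start and $r_\theta>0$ at its end.

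By \eqref{eq:toda}, both the value of $r$ and the equation $r_\theta=0$ are preserved along the characteristics $\dot\theta=c$. It therefore suffices to find a zero of $r_\theta$ at every time.

Consider a component of $\{t:r_\theta(t,\kappa(t))>0\}$. At its initial time $t_1$ we have $r_\theta=0$ on $\kappa$. Follow the characteristic $\theta_*$ from this point, and let $r_*$ be the value of $r$ on it. It stays below $\kappa$ and has speed at most $r_*/2$. Suppose that it lies in $\Omega$ on $[t_1,t_2)$, with $t_2$ in the component.

Start $\gamma^N$ at $(t_1,\theta_*(t_1)-\eta)$, so that $\lambda=r_*+O(\eta^2)$. The $a$-part of $v^N$ decreases in $\theta$, and the $b$-part is Lipschitz below $\kappa$. Since $2\dot\theta_*=r_*-v$, inequality \eqref{eq:trunc} gives, while $\gamma^N<\theta_*$,
\[
2(\dot\theta_*-\dot\gamma^N)\ge-O(\eta^2)-(v-v^N)(t,\theta_*)-C(\theta_*-\gamma^N).
\]
The middle term tends to $0$ boundedly. For small $\eta$ and large $N$, Gronwall's inequality bounds $\theta_*-\gamma^N$ below by a positive constant on $[t_1,t_2)$. Applying \eqref{eq:trunc} slightly beyond $t_2$ (or at $t_2$, if $t_2=1$) shows that $(t_2,\theta_*(t_2))\in\Omega$. So $\theta_*$ extends over the component. The components where $r_\theta<0$ are treated backward in time.
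\end{proof}

\begin{lemma}\label{lem:barriers}
Let $\lambda>r_*$ and $\eps>0$. There are paths $\gamma_-<\theta_*<\gamma_+$ in $\Omega\cap\{r\le\lambda+1\}$, with Lipschitz constant at most $\lambda+1$, such that
\[
r(0,\gamma_-(0))>\lambda,\qquad r(1,\gamma_+(1))>\lambda,\qquad\int_0^1|\dot\gamma_\pm-c(t,\gamma_\pm)|\,dt\le\eps .
\]
\end{lemma}

\begin{proof}
Begin at time $0$, at the point below the valley where $r=\lambda+1$. From a starting point with $r=r_0$, run $\gamma^N$ until it meets the valley, and let $\gamma$ be a uniform subsequential limit. By monotone convergence, $\liminf v^N(t,\gamma^N)\ge v(t,\gamma)$, and the same holds for $c$. So \eqref{eq:trunc} gives $r\le r_0$ along $\gamma$, and
\[
c\le\dot\gamma\le\tfrac12(r_0-v)=c+\tfrac12(r_0-r)\quad\text{almost everywhere.}
\]
Restart the construction at the first time when $r\le r_0-\eps'$. Since $r\ge0$, there are finitely many restarts. We obtain a path with $0\le\dot\gamma-c\le\eps'$.

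As $c$ is Lipschitz near the valley, for small $\eps'$ this path never reaches the valley, and it is defined on $[0,1]$. Shift it up by a small constant. The shifted path lies in $\Omega$ by convexity, and satisfies the integral bound by dominated convergence. This is $\gamma_-$. The construction of $\gamma_+$ is symmetric.
\end{proof}

Since $v\ge e^\theta$ and $U\ge Qe^{-\theta}$, the function $U$ is bounded above and away from $0$ on each set $\{r\le\lambda\}$.

\section{Blocks}\label{sec:blocks}

In this section $U>0$ is a constant and $u>0$ is small. Put $V(\phi)=e^\phi+Ue^{-\phi}$ and
\begin{gather*}
\rho(\phi)=\frac{\sqrt2}{\pi}(\mu-V)_+^{1/2},\qquad h(\mu,U)=\frac23\int_\RR(\mu-V)\rho\,d\phi,\\
W=h_\mu=\int_\RR\rho\,d\phi,\qquad E=-Uh_U=\int_\RR Ue^{-\phi}\rho\,d\phi=\frac12\int_\RR V\rho\,d\phi .
\end{gather*}
Substituting $V-2\sqrt U=(\mu-2\sqrt U)y^2$ shows that $W$ and $E$ are analytic for $\mu\ge2\sqrt U$, endpoint included, and that $W_\mu>0$ there. We can thus regard $E$ as an analytic function $E(W,U)$ of $W\ge0$. The derivative $E_W=E_\mu/W_\mu$ is an average of $V/2$. The same substitution gives, on compact sets,
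\begin{equation}\label{eq:E}
E(0,U)=0,\qquad W/C\le E_W-\sqrt U\le CW .
\end{equation}

A \emph{block} is a timed graph, with half-edges and without isolated vertices, in which all divergences are $0$. We give its vertices the factor $Uu^{-2}$ and its edges the factor $u^2w^2(t-s)$. Blocks are generated by the operator
\[
\M=\sum_ww^2\beta_w\frac{\partial}{\partial\alpha_w}+\frac{U}{u^2}\Big([z^0]\exp\Big(u^2\sum_w\alpha_wz^w\Big)\exp\Big(\sum_wz^{-w}\frac{\partial}{\partial\beta_w}\Big)-1\Big).
\]
Indeed, expand $e^{\tau\M}$ as a time-ordered integral. The second term is a vertex, which absorbs marked edges $\beta_w$ and emits unmarked edges $\alpha_w$. The first term marks an edge.

On the monomials of total weight $n$, the operator $\M$ is a nonnegative matrix. It is irreducible, since every monomial communicates with $\alpha_n$. Let $E_n$ be its Perron eigenvalue.

\begin{proposition}\label{prop:perron}
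As $u\to0$, we have $uE_n=E(un,U)+o(1)$, uniformly for bounded $un$ and for $U$ in compact subsets of $(0,\infty)$.
\end{proposition}

\begin{proof}
Let $C_{m,k}$ be the Severi degree of possibly reducible curves of bidegree $(n,m)$ in $\PP^1\times\PP^1$ through $k$ points, having no component of bidegree $(0,1)$. Theorem~\ref{thm:floor} holds for this surface with divergence $0$ and with legs in both directions \cite{BM2}. It gives, as does \cite[Theorem~1]{CP},
\[
\sum_{m,k}C_{m,k}\,U^mu^{2(k-n-2m)}\frac{\tau^k}{k!}=[\beta_1^n]\,e^{\tau\M}\frac{\alpha_1^n}{n!}.
\]
This grows like $e^{\tau E_n}$ as $\tau\to\infty$.

Now count the same curves using the other ruling. The diagrams have $n$ vertices, $m$ incoming legs, $m$ outgoing legs and $k-n-2m$ edges. Record the divergence of vertex $i$ by $z_i=e^{\phi_i}$. Let $\tau_0,\dots,\tau_n$ be the lengths of the gaps into which the vertices cut $[0,\tau]$. The sum becomes the integral, over these lengths, of the constant term in $z_1,\dots,z_n$ of $\exp\sum_j\tau_j\Phi_j$, where
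\[
\Phi_j=u^2\sum_{i\le j<l}\ \sum_ww^2e^{w(\phi_i-\phi_l)}+\sum_{i\le j}e^{\phi_i}+U\sum_{i>j}e^{-\phi_i}.
\]

On the chamber $\phi_1<\dots<\phi_n$, the convex function $\max_j\Phi_j$ attains a minimum $\Phi$. Clearly $E_n\le\Phi$. At the minimum there are multipliers $\sigma_j\ge0$ with sum $1$, vanishing unless $\Phi_j=\Phi$, such that $\sum\sigma_j\nabla\Phi_j=0$. The constant term of $\exp(\tau\sum\sigma_j\Phi_j)$ is then $e^{\tau\Phi}$ times the return probability of a centered random walk on $\ZZ^n$, which decays polynomially. The constant term increases in each $\tau_j$, so $E_n=\Phi$.

All $\sigma_j$ are positive. Indeed, write $D_i=\sum_j\sigma_j\,\partial\Phi_j/\partial\phi_i$. If $\sigma_j=0$ with $0<j<n$, termwise comparison gives $D_j<D_{j+1}$. If $\sigma_0=0$ then $D_1>0$, and if $\sigma_n=0$ then $D_n<0$. Hence all $\Phi_j$ are equal. Now $\Phi_j-\Phi_{j-1}=\partial\,\cU/\partial\phi_j$ for the strictly convex function
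\[
\cU=\sum_{i<l}\frac{u^2}{4\sinh^2\frac12(\phi_l-\phi_i)}+\sum_iV(\phi_i).
\]
So our point minimizes $\cU$, and $E_n=\Phi_0=U\partial_U\min\cU$.

The function $\min\cU$ is convex in $\log U$. It therefore suffices to show that $u\min\cU\to\mu W-h$ when $un\to W=h_\mu$. Placing the $\phi_i$ at the quantiles of $\rho$ gives the upper bound
\[
\int\Big(\frac{\pi^2}{6}\rho^3+V\rho\Big)d\phi=\mu W-h .
\]
(For $W=0$ use monotonicity in $n$.) For the lower bound, cut $\{V\le\mu\}$ into intervals of length $\eta$. Suppose that one of them contains $\eta y/u$ points. By Jensen's inequality, its pairs with $l-i=\ell$ contribute at least $\eta y^3/\ell^2-o(1)$ to $u\,\cU$. Since $\frac{\pi^2}{6}y^3-(\mu-V)y\ge-\frac23(\mu-V)\rho$, letting $\eta\to0$ gives $\liminf u(\cU-\mu n)\ge-h$.
\end{proof}

The matrix $\M$ is not normal, so its eigenvalue does not directly control a bounded time interval. The next two lemmas provide that control.

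\begin{lemma}\label{lem:open}
Fix $\tau>0$ and give half-edges the factor $u^{1/2}$. Consider the blocks on $[0,\tau]$ with at most $\delta/u$ half-edges and incoming weight at most $n=O(1/u)$. Their mass is at most
\[
\exp\big((\tau E(un,U)+\omega(\delta)+o(1))/u\big),
\]
where $\omega(\delta)$ is finite and tends to $0$ with $\delta$. The bound is locally uniform in $U$.
\end{lemma}

\begin{proof}
Fix the partitions $\xi,\xi'$ of $n'\le n$ formed by the $p$ incoming and the $q$ outgoing half-edges. There are $e^{O(\sqrt n)}$ choices. Let $X$ be the corresponding mass. Then $[\alpha^{\xi'}]e^{\tau\M}\beta^\xi\ge|\Aut\xi|\,u^{2q-(p+q)/2}X$. Time reversal gives the same bound with $\xi$ and $\xi'$ exchanged.

Follow the block by its reversal, allowing a time $\delta$ after each of them to mark the outgoing edges. A diagonal entry of $e^{t\M}$ is at most $e^{tE_{n'}}$, so
\[
X^2\,|\Aut\xi|\,|\Aut\xi'|\,(u\delta)^{p+q}\le e^{2(\tau+\delta)E_{n'}} .
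\]
Finally $|\Aut\xi|\ge p!/\binom np$ and $u^pp!\ge(up/e)^p$. Apply Proposition~\ref{prop:perron}.
\end{proof}

A block is \emph{closed of weight $n$} if it has exactly one incoming and one outgoing half-edge, both of weight $n$. Every vertex then lies on a directed path from the entrance to the exit. Let $Y_n=[\alpha_n]e^{\tau\M}\beta_n$. This is the mass of the closed blocks on $[0,\tau]$, when a block of genus $g$ with $\mathsf v$ vertices has the factor $U^{\mathsf v}u^{2g}\prod w^2(t-s)$.

\begin{lemma}\label{lem:closed}
Let $u\to0$ and $un\to W>0$, and let $U,\tau$ converge to positive limits. Then $u\log Y_n\to\tau E(W,U)$. For a closed block drawn with probability proportional to its mass,
\[
u\mathsf v\to\tau UE_U\qquad\text{and}\qquad2ug\to\tau(WE_W-E)\qquad\text{in probability.}
\]
\end{lemma}

\begin{proof}
Since $\M\alpha_n=n^2\beta_n$, the left Perron eigenvector gives $Y_n\le e^{\tau E_n}E_n/n^2$. For the lower bound, fix a small $\eps$. Call a weight \emph{small} if it is at most $K=2/\eps$. Let $\M(R)$ be $\M$ with an extra factor $R$ for each small edge emitted at a vertex of valence at least $3$, and let $E_n(R)$ be its Perron eigenvalue.

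\emph{Step 1: for fixed $R\in(0,1)$ we have $uE_n(R)\to E(W,U)$.}
Put $R_1=u^{-1/4}$. Let $y_w=R_1$ for small $w$, and $y_w=1$ otherwise. Evaluate at $\alpha_w=y_w/u$ and $\beta_w=y_w/(uw)$. We claim that $\M(R_1)$ multiplies the value of each monomial by $O(1/u)$.

Markings and bivalent vertices contribute at most $(1+U)n$. Any other vertex absorbs a set $B$ of edges and emits $p$ edges. It contributes
\[
\frac{U}{u^2}\prod_{w\in B}\frac{uw}{y_w}\cdot\frac1{p!}\sum_{w_1+\dots+w_p=\sum B}\ \prod_iuy_{w_i}^2\ \le\ \frac{C^p}{u\,p!}\prod_{w\in B}uw .
\]
For $p=1$ this holds because a small output forces at least two small inputs. For $p\ge2$, the terms with all $w_i$ small sum to at most $(K\sqrt u)^p$, and the others to at most $pu(un+K\sqrt u)^{p-1}$. Since $\sum_B\prod uw\le e^{un}$, the claim follows, and $E_n(R_1)=O(1/u)$.

By Kingman's theorem \cite{Ki}, $\log E_n(R)$ is convex in $\log R$. It increases by $O(1)$ between $1$ and $R_1$. So it increases by $o(1)$ between $R$ and $1$.

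\emph{Step 2: magnifying blocks of a fixed weight $n_0>K$.}
Fix an unweighted graph of genus $g$ with $\mathsf e$ edges. A \emph{chain} is a maximal path whose inner vertices are bivalent. Let $\Pi_n$ be the sum of $\prod w^2$ over the weightings that make the graph a closed block of weight $n$. Let $\Pi^X_{n_0}$ be the part of $\Pi_{n_0}$ in which the set of small chains is $X$.

There are $N^g$ circulations modulo $N$. By a theorem of Tutte \cite{Tu}, each lifts to an integer circulation with values in $(-N,N)$. Sort the lifts by their values on $X$, using intervals of length $\eps N$. Take the largest class and subtract one of its members. We obtain at least $N^g(\eps/3)^{|X|}$ circulations $f$, distinct modulo $N$, with $|f|\le2N$ everywhere and $|f|\le\eps N$ on $X$.

For $w$ counted by $\Pi^X_{n_0}$, the weightings $Nw+f$ are all distinct and are at least $(1-\eps)Nw$. This bounds $\Pi_{Nn_0}$ below in terms of $\Pi^X_{n_0}$. Multiply that bound by $\eps^{|X|}$ and sum over $X$:
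\[
(1+\eps)^{\mathsf e}\,\Pi_{Nn_0}\ge N^{g+2\mathsf e}(1-\eps)^{2\mathsf e}\sum_X(\eps^2/3)^{|X|}\,\Pi^X_{n_0}.
\]
Each small chain starts at a vertex of valence at least $3$. Rescaling time by $N$ therefore gives
\[
Y_{Nn_0}\ge N^{-1}\,[\alpha_{n_0}]\exp\big(N\tau(1-\eps)^3\,\M(\eps^2/3)\big)\beta_{n_0},
\]
where the operator on the right is taken with $Nu$ in place of $u$.

Take $N=\lfloor n/n_0\rfloor$. Adding flow along a path shows that $Y_n\ge Y_{Nn_0}$. The matrix on the right has fixed size, and $Nu\to W/n_0$, so the Perron--Frobenius theorem applies as $N\to\infty$. Now let $n_0\to\infty$, using Step 1, and then let $\eps\to0$. This proves the first claim.

Replacing $(U,u)$ by $(Ue^a,ue^b)$ shows that $u\log Y_n$ tends to $\tau e^{-b}E(We^b,Ue^a)$. This is differentiable at $a=b=0$, so Chernoff's bound gives the second claim.
\end{proof}

\section{The Action}\label{sec:action}

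We return to the functions $U(t,\theta)$ and $v(t,\theta)$. Let $W^\lambda$ and $E^\lambda$ be the values of $W$ and $E$ at $(\mu,U)=(\lambda-v,U)$. They are locally Lipschitz on $\Omega$, and they vanish exactly where $r\ge\lambda$.

For any function $f$, the integral $h=\int f(\mu-V)\,d\phi$ satisfies $(U\partial_U)^2h=Uh_{\mu\mu}$. To see this, integrate $\partial_\phi(Ue^{-\phi}f'(\mu-V))$ over $\RR$. Together with \eqref{eq:toda}, this gives $W^\lambda_t+E^\lambda_\theta=0$. Since $\Omega$ is simply connected, there is a $C^1$ function $S$ on $\Omega$ with
\begin{equation}\label{eq:S}
dS=W^\lambda\,d\theta-E^\lambda\,dt,\qquad S(0,\theta)=0\ \text{ for }\theta\ll0 .
\end{equation}
We \emph{define} $\cA(\lambda)=\cA(\lambda,x)$ to be $S(1,\theta)$ for $\theta\gg0$. Formula \eqref{eq:laplace} is proved in Proposition~\ref{prop:mirror}.

Compute $\cA$ along the two half-lines and the valley. It is continuous, vanishes for $\lambda\le r_*$, and is $C^1$ for $\lambda>r_*$. By Lemma~\ref{lem:domain}(2) it is also differentiable in $x$ when $\lambda>r_*$.

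For $\lambda$ just above $r_*$, the half-lines contribute at least a constant times $(\lambda-r_*)^{3/2}$, while the valley contributes $O((\lambda-r_*)^2)$ by \eqref{eq:E}. As $\lambda\to\infty$, the half-lines contribute $O(\lambda^{1/2}\log^2\lambda)$, while the valley contributes a negative term of order $\lambda^{3/2}$. So $\cA$ has a positive maximum $A$. In the next two lemmas, $\lambda$ is a point where it is attained.

\begin{lemma}\label{lem:calibration}
Given $\eps,K_0>0$, there are a compact set $\Omega_0\subset\Omega$ and a constant $C$ with the following property. For every measurable $n:[0,1]\to[0,K_0]$ there are $\sigma\in[1/C,C]$ and a $C$-Lipschitz path $\theta$ in $\Omega_0$ with
\[
-2\log\sigma+\frac1\sigma\int_0^1\big(E(\sigma n,U(t,\theta))-\sigma n\,\dot\theta\big)\,dt\ \le\ 2\log\frac{2}{eA}+\eps .
\]
\end{lemma}

\begin{proof}
Take $\gamma_\pm$ from Lemma~\ref{lem:barriers} with a small error $\eps'$, and let $\Omega_0$ be the strip between them. Since $E^\lambda\ge cW^\lambda$, we have $S\ge A-O(\eps')$ on $\gamma_+$. Put $p(t)=\sum_\pm|\dot\gamma_\pm-c(t,\gamma_\pm)|$. For $\sigma\ge0$ solve
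\[
\dot\theta=\frac{E(W^\lambda,U)-E(\sigma n,U)}{W^\lambda-\sigma n}+p(t),\qquad\theta(0)=\gamma_-(0).
\]
Outside the strip, the right side is evaluated at the nearest point of the strip with the same $t$. The divided difference is Lipschitz in $\theta$, and it is at least $c$ by \eqref{eq:E}. So $\gamma_\pm$ are subsolutions. Hence $\theta\ge\gamma_-$, and $\theta$ stays in the strip whenever $\theta(1)\le\gamma_+(1)$. Inside the strip,
\begin{equation}\label{eq:calib}
E(\sigma n,U)-\sigma n\dot\theta=-\frac{d}{dt}S(t,\theta)+(W^\lambda-\sigma n)p\le-\frac{d}{dt}S(t,\theta)+O(p).
\end{equation}
For $\sigma=0$ this gives $S\le O(\eps')$, so the path does not reach $\gamma_+$.

Fix a large $\sigma_1$. If $\theta(1)<\gamma_+(1)$ for $\sigma=\sigma_1$, take this $\sigma$. By \eqref{eq:calib} the integral in the lemma is bounded above independently of $\sigma_1$, and the inequality holds.

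Otherwise, by continuity, $\theta(1)=\gamma_+(1)$ for some $\sigma\in(0,\sigma_1]$. The integral is then at most $-A+O(\eps')$. It is also at least $-\sigma K_0(\gamma_+(1)-\gamma_-(0))$, which bounds $\sigma$ from below. Finally, $-2\log\sigma-A/\sigma\le2\log(2/(eA))$ for all $\sigma>0$.
\end{proof}

\begin{lemma}\label{lem:trajectory}
There are a Lipschitz path $\theta$ on some $[t_0,t_1]\subset[0,1]$ and a bounded function $W>0$ on $(t_0,t_1)$ with the following properties. Over $(t_0,t_1)$ the path lies in $\Omega$, and
\begin{equation}\label{eq:hamilton}
\dot\theta=E_W,\qquad\dot W=-E_UU_\theta,\qquad\int_{t_0}^{t_1}(WE_W-E)\,dt=A .
\end{equation}
Moreover $\theta(t_0)\le\theta_-(t)$ for $t>t_0$, and $\theta(t_1)\ge\theta_+(t)$ for $t<t_1$.
\end{lemma}

\begin{proof}
Let $G=\partial S/\partial\lambda$. Differentiating \eqref{eq:S} from the left in $\lambda$ shows that, along any Lipschitz path in $\Omega$,
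\[
dG=\mathbf 1_{r<\lambda}\,W_\mu\,(d\theta-E_W\,dt).
\]
Here $W_\mu$ is bounded above and below by positive constants. In $\{r<\lambda\}$ we have $G>0$ at $t=0$. We have $G<0$ at $t=1$, because $\cA'(\lambda)=0$. So $G$ vanishes at some point of the valley.

Let $\theta$ be the maximal solution of $\dot\theta=E_W(W^\lambda,U)$ in $\Omega$ through this point, and put $W=W^\lambda(t,\theta)$. The curves $r=\lambda$ are solutions too, so $\theta$ stays in $\{r<\lambda\}$. Along it $G=0$. The equation for $\dot W$ follows from $W^\lambda_t+E^\lambda_\theta=0$.

Follow $\theta$ backward. It stays below the valley, because $E_W>c$. It cannot reach $t=0$ inside $\Omega$, since $G>0$ there. So it tends to a point $(t_0,\theta(t_0))\notin\Omega$ below the valley. This forces $\theta(t_0)\le\theta_-(t)$ for all $t>t_0$.

On the way, $\theta$ meets the path $\gamma_-$ of Lemma~\ref{lem:barriers}, at some time $t_\eps$. Integrate $dG$ along $\gamma_-$ up to this point. The integral is $0$, so \eqref{eq:E} gives
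\[
\int_0^{t_\eps}W^\lambda(t,\gamma_-)\,dt=O(\eps).
\]
Hence $S=O(\eps)$ at the meeting point. Also $t_\eps\to t_0$ as $\eps\to0$, because the $\gamma_-$ are uniformly Lipschitz and $W^\lambda>0$ near every inner point of the trajectory. Thus $S(t,\theta(t))\to0$ as $t\to t_0$. Symmetrically, $S\to A$ at the other end $t_1$. Since $\frac{d}{dt}S=WE_W-E$, we are done.
\end{proof}

To identify $\cA$, we use the toric mirror theorem \cite[Theorem~31]{CCIT1}, \cite[Section~2]{CCIT2}, in the case of $\PP^2$. Let $m_j\in\ZZ_{\ge0}^3$ be vectors, each with a zero entry, and put
\[
\cJ=e^{xH/z}\sum_{d\ge0}\sum_{(k_j)}e^{dx}\prod_j\frac{y_j^{k_j}}{k_j!\,z^{k_j}}\prod_{i=1}^3\frac{\prod_{b\le0}(H+bz)}{\prod_{b\le d-\sum_jk_jm_{ji}}(H+bz)} .
\]
The theorem says that $-z\cJ(-z)$ lies on Givental's Lagrangian cone. Consequently, if a formal specialization of the $y_j$ gives $\cJ=1+\tau/z+O(z^{-2})$, then $\cJ=J(\tau,z)$.

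\begin{proposition}\label{prop:mirror}
The function $\cA$ satisfies \eqref{eq:laplace}.
\end{proposition}

\begin{proof}
By Fubini's theorem, the left side of \eqref{eq:laplace} is $\hbar^{3/2}I/\sqrt{2\pi}$, where
\[
I=\int_{\rm path}\int_\RR e^{-\cW/\hbar}\,d\phi\,\big(d\theta-Ue^{-\phi}dt\big),\qquad\cW=v+e^\phi+Ue^{-\phi}.
\]
The path runs in $\Omega$ from $(0,-\infty)$ to $(1,\infty)$. We must show that $I=Z$. Both are analytic in $x<x_0$; for $I$ this follows from Lemma~\ref{lem:domain}(2).

Define $I_T$ using the time interval $[0,T]$, and $Z_T$ using $J(xH+TH^2,-\hbar)$. By \eqref{eq:scaling} and the homogeneity of $J$, they equal $I$ and $Z$ at $(T\hbar,x+3\log T)$. So it suffices to treat small $T$.

Use the path made of the segment $\theta=0$ and two half-lines. For fixed $t/T$, both $a_w$ and $b_w$ are power series in $T$ with nonnegative coefficients, divisible by $T^w$. Hence $I_T$ is holomorphic near $T=0$, and we may compare Taylor series.

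Each Taylor coefficient of $U$ and $v$ is a Laurent polynomial in $e^\theta$. So, coefficient by coefficient, we can move the path to the line $t=0$. There, with $(X_1,X_2,X_3)=(e^\theta,e^\phi,e^{x-\theta-\phi})$,
\[
\cW=X_1+X_2+X_3+\sum_jy_jX^{m_j},\qquad y_j\in T\,\RR[Q][[T]].
\]
The monomials $X^{m_j}$ are $X_1^w$ and $X_1^wX_3$, with $w\ge1$. Mellin inversion in $Q$ gives
\[
\iint X^me^{-(X_1+X_2+X_3)/\hbar}\,d\theta\,d\phi=\sum_{d\ge0}\Res_{s=0}\ Q^{d-s}\prod_{i=1}^3\hbar^{s+m_i-d}\,\Gamma(s+m_i-d).
\]
Therefore $I_T=\Res_{s=0}\Gamma(s)^3\hbar^{3s}\cJ$, where $z=-\hbar$ and $H=\hbar s$.

Next, as $\hbar\to\infty$, uniformly for small complex $T$,
\begin{equation}\label{eq:hbar}
I_T-I_0=-T\hbar+O(1).
\end{equation}
Indeed, $\int Ue^{-\phi}e^{-V/\hbar}d\phi=\hbar+O(1)$, so the segment contributes $-T\hbar+O(1)$. On the half-lines the integrand is $2K_0(2\sqrt U/\hbar)e^{-v/\hbar}$, where $K_0$ is the Bessel function. There $\log U$ and $v$ differ from their values at $T=0$ by $O(e^{-|\theta|})$. Since $yK_0'(y)$ is bounded, these contributions change by $O(1)$.

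Write $\cJ-\cJ|_{T=0}=D_0+D_1H+D_2H^2$. The Taylor coefficients of the $D_j$ are convergent Laurent series in $1/\hbar$. The residue of $\Gamma(s)^3\hbar^{3s}s^j$ is a polynomial in $\log\hbar$ of degree exactly $2-j$. Comparing powers of $\log\hbar$ in \eqref{eq:hbar} gives $D_0=O(z^{-1})$, then $D_1=O(z^{-2})$, and then $D_2=T/z+O(z^{-2})$.

Finally, $\cJ|_{H=0}$ is the constant term of $e^{\cW/z}$ in $e^\theta$ and $e^\phi$. This is $1+O(z^{-2})$, because $\cW$ has no constant term. So $\cJ=1+(xH+TH^2)/z+O(z^{-2})$, and the mirror theorem gives $I_T=Z_T$.
\end{proof}

\section{Genus Proportional to the Degree}\label{sec:proofs}

The \emph{core} of a graph is what remains after repeatedly deleting vertices with at most one edge. Half-edges are ignored in this process. We keep $x<x_0$ fixed.

\begin{proposition}\label{prop:upper}
For every $K_0$, uniformly for $d\le K_0g$, we have $P_{d,g}e^{dx}\le(2g)!\,A^{-2g}e^{o(g)}$.
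\end{proposition}

\begin{proof}
Fix $\eps$, and take $\Omega_0$ from Lemma~\ref{lem:calibration}. Then choose $\eta$ small, $M$ large and $K$ large, in this order, and let $g\to\infty$. A factor is \emph{negligible} if it is at most $e^{\delta g}$, where these choices make $\delta$ arbitrarily small.

\emph{Step 1: cutting light edges.}
While the core contains an edge of weight at most $K$, cut one such edge, chosen by a fixed rule, into two half-edges, called \emph{stubs}. Let $m$ be the number of cuts. A component can become a tree only through a cut on its last cycle. Since the diagram was connected and $g\ge2$, it also contains an earlier stub. So \emph{each tree component has at least three stubs.}

Let $n_i\le d$ be the total weight of the edges of the final core over the time $t_i=i/M$. We may fix $m$ and the $n_i$, as they take polynomially many values. Apply Lemma~\ref{lem:calibration} to the function $n$ that equals $n_i/g$ on the $i$th \emph{window} $(t_{i-1},t_i]$. This gives $\sigma$ and $\theta$. Put $u=\sigma/g$.

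We estimate $u^{2g-2}e^{dx}$ times the mass. Thus vertices have factor $Qu^{-2}$, and edges have factor $u^2w^2(t-s)$. The stubs can be rejoined in at most $m!$ ways, and $m=O(1/u)$. So we may forget the cut edges and give each stub a factor $O(\sqrt u)$.

\emph{Step 2: summing over trees.}
Let $\hat a_w,\hat b_w,\hat U$ be the tree functions for the interval $[-\eta,1+\eta]$. On $[0,1]$ they exceed the right sides of \eqref{eq:trees}, formed with $\hat U$. For $w\le K$ the excess is at least some $\zeta>0$. By induction on depth, they therefore bound the masses of trees that also carry stubs of factor $\zeta$. By \eqref{eq:scaling} and Lemma~\ref{lem:domain}(2), $\hat U\to U$ uniformly near $\Omega_0$ as $\eta\to0$.

The actual factor of a stub is at most $\zeta\cdot u^{2/5}\cdot u^{1/20}$. The last part gives a factor $u^{m/10}$, which we set aside. A tree component then has mass $O(u^{-2}u^{6/5})$, so all tree components together contribute $\exp O(u^{-4/5})=e^{o(g)}$.

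It remains to bound the mass of the cores. All their edges have weight greater than $K$. A vertex of divergence $k$ in the core has factor $u^{-2}\hat U_k(t)$. Moreover $\sum|k|\le2(d+Km)$. Fix the sum $\kappa_i$ of $|k|$ over each window. Assume for now that $m\le g/K$, so that $\sum\kappa_i\le2(K_0+1)g$.

\emph{Step 3: tilting.}
In window $i$, write
\[
\hat U_k(t)=e^{k\theta(t_{i-1})}\,\hat U(t,\theta(t_{i-1}))\,\pi_t(k),
\]
where $\pi_t$ is a probability distribution on $\ZZ$. Bound the middle factor by its maximum $U^{(i)}$ over the window. The divergences in the window sum to $n_i-n_{i-1}$. So the exponentials multiply to
\begin{equation}\label{eq:tilt}
\exp\Big(-\sum_in_i\big(\theta(t_i)-\theta(t_{i-1})\big)\Big)=\exp\Big(-\frac1u\int_0^1\sigma n\,\dot\theta\,dt\Big).
\end{equation}

\emph{Step 4: separating the windows.}
Call a core vertex \emph{special} if it has no incoming edge or no outgoing edge. Its edges have total weight $|k|$. Delete the special vertices. Cut their edges, and also all edges between different windows, leaving half-edges at the other vertices. The edges concerned have total weight $O(Mg)$, so there are $O(Mg/K)$ of them. Their factors $w^2$, and the number of choices for their weights, are negligible.

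Suppose that there are $s$ special vertices, and that $e_j$ of the cut edges have $j$ special ends. Then $2e_0+e_1$ half-edges remain. Given these, the mass of all ways of restoring the deleted parts is, up to a negligible factor, at most
\[
u^{2(e_0+e_1+e_2-s)}\ \frac{e_0!\ g^{e_1+2e_2}}{e_2!\ s!}.
\]
For $j=O(Mg/K)$ we may replace $j!$ by $g^j$, and $g^j$ by $u^{-j}$, at negligible cost. The bound becomes $u^{e_0+e_1+e_2-s}$. Each core vertex has at least two edges, so $2s\le e_1+2e_2$. Hence the bound is at most $u^{e_0+e_1/2}$. We may therefore treat the windows independently, with a factor $u^{1/2}$ for each half-edge.

\emph{Step 5: removing the divergences.}
In window $i$, fix the unweighted graph and the divergences $k$. Every vertex has both an incoming and an outgoing edge or half-edge. For a vertex with $k>0$, add $k$ to the weights along a fixed directed path from an incoming half-edge to that vertex. For $k<0$, add $|k|$ along a fixed directed path from the vertex to an outgoing half-edge.

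This map on weightings is injective and does not decrease any weight. Its values are blocks of incoming weight at most $n_{i-1}+\sum k^+\le n_i+\kappa_i$, where the sum is over all core vertices of the window. The probabilities $\prod\pi_t(k)$ sum to at most $1$. By Lemma~\ref{lem:open}, the window contributes at most $\exp\big(E(u(n_i+\kappa_i),U^{(i)})/(Mu)\big)$ times a negligible factor.

The sum $u\sum\kappa_i$ is bounded independently of $M$ and $K$. So the product over the windows is $\exp(u^{-1}\int E(\sigma n,U(t,\theta))\,dt)$, up to a negligible factor. Combine this with \eqref{eq:tilt}, multiply by $u^{2-2g}$, and apply Lemma~\ref{lem:calibration}. The contribution to $P_{d,g}e^{dx}$ is at most $(2g/(eA))^{2g}e^{\eps g}$ times a negligible factor.

If $m>g/K$, we still have $\sum|k|=O(g)$, with a constant depending on $K$. Steps 3--5 then apply with $e^{O(g)}$ in place of the negligible factors. The factor $u^{m/10}$ from Step 2 is superexponentially small, so these diagrams can be ignored.
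\end{proof}

\begin{proposition}\label{prop:lower}
For every $\eps>0$ and all small $u$, there is $g$ with $|2gu-A|\le\eps$ and
\[
\sum_d(d+g)^2P_{d,g}e^{dx}\ge u^{-2g}e^{-(A+\eps)/u}.
\]
\end{proposition}

\begin{proof}
Take the trajectory of Lemma~\ref{lem:trajectory}, and $[t',t'']\subset(t_0,t_1)$ with $t',t''$ close to $t_0,t_1$. Divide $[t',t'']$ at times $s_i$ into windows of small length $\tau$. Put $\theta_i=\theta(s_i)$. On the window starting at $s_i$, let $U^{(i)}$ be the minimum of $U(t,\theta_i)$, and let
\[
\pi_t(k)=U_k(t)e^{-k\theta_i}/U(t,\theta_i).
\]
This distribution has mean $-U_\theta/U$ and bounded variance.

We build a diagram window by window, starting with $n_0=\lfloor W(t')/u\rfloor$. Given $n_i$, draw a closed block on $[s_i+u,s_{i+1}]$, with parameter $U^{(i)}$ and weight $n_i-\lceil C_1\tau/u\rceil$. Give its vertices independent labels $k$ with laws $\pi_t$. Let $C_1$ be large, independently of $\tau$. By Lemma~\ref{lem:closed} and Chebyshev's inequality, with probability at least $\frac12$,
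\[
u\sum|k|\le C_1\tau,\qquad u\sum k=-\tau E_UU_\theta+O(\tau^2),\qquad2ug_i=\tau(WE_W-E)+O(\tau^2).
\]
Here $g_i$ is the genus of the block, and the right sides are evaluated at $W=un_i$ and $(t,\theta)=(s_i,\theta_i)$. Keep only these outcomes.

For $k>0$, add $k$ along a fixed path from the vertex to the exit. For $k<0$, add $|k|$ along a fixed path from the entrance to the vertex. Then add flow along a fixed path through the block until the entrance has weight $n_i$. These operations are reversible and do not decrease any weight. The divergences are now the labels, and the exit has weight $n_{i+1}=n_i+\sum k$. Up to local errors $O(\tau^2)$, the numbers $un_i$ follow Euler's scheme for the second equation in \eqref{eq:hamilton}. So $un_i=W(s_i)+O(\tau)$.

Join each exit to the next entrance, at a cost polynomial in $u$. Attach trees and legs to every vertex; their mass is $U_k(t)\ge U^{(i)}e^{k\theta_i}\pi_t(k)$. Close the first entrance and the last exit with trees. By Lemmas~\ref{lem:domain}(1) and~\ref{lem:trajectory}, these have mass
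\[
a_w(t')\ge e^{w\theta(t_0)-o(w)}\qquad\text{and}\qquad b_w(t'')\ge e^{-w\theta(t_1)-o(w)} .
\]
The result is a floor diagram of genus $g=\sum g_i$. All choices can be recovered from it once its first entrance and last exit are specified, which accounts for the factor $(d+g)^2$.

The total mass, weighted by $u^{2g}e^{dx}$, is at least $e^{L/u}$, where
\[
L=\theta(t_0)W(t')+\int_{t'}^{t''}(E\,dt+\theta\,dW)-\theta(t_1)W(t'')-O(\tau)-o(1).
\]
Integrating by parts and using \eqref{eq:hamilton}, we get $L\ge-A-\eps/2$ for suitable $t',t'',\tau$. Likewise $2gu$ is within $\eps$ of $\int(WE_W-E)\,dt=A$. One of these $O(1/u)$ values of $g$ satisfies the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:potential}]
The statements about $\cA$ were proved in Section~\ref{sec:action}; uniqueness holds because the Laplace transform is injective. Put $\nu_{d,g}=P_{d,g}/(2g)!$ and $\chi=-2\log A$. We claim that, for each $x<x_0$,
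\begin{equation}\label{eq:upper}
\log\nu_{d,g}\le g\chi(x)-dx+o(d+g)\qquad(d+g\to\infty).
\end{equation}
For $d\le Kg$ this is Proposition~\ref{prop:upper}. For $d>Kg$, put $h=\lceil d/K\rceil$. Lemmas~\ref{lem:glue} and~\ref{lem:crude} give $\nu_{d,g}\le e^{O(d/K)}\nu_{d+h,g+h}$, and Proposition~\ref{prop:upper} applies to the right side. Letting $K\to\infty$ proves \eqref{eq:upper}.

By \eqref{eq:upper} at some $x'\in(x,x_0)$, the terms with $d>Kg$ can be ignored for large $K$, both in $F_g(x)$ and in Proposition~\ref{prop:lower}. The upper bound for $F_g(x)$ follows.

For the lower bound, apply Proposition~\ref{prop:lower} with $\eps^2$ in place of $\eps$ and with $u=A/(2(1-\eps)g)$. We obtain $g'=(1-\eps+O(\eps^2))g$ and $d=O(g)$ with $\log\nu_{d,g'}\ge g\chi(x)-dx-O(\eps)g$. Use Lemmas~\ref{lem:glue} and~\ref{lem:crude} to glue on diagrams of degree and genus $g-g'$. This costs $e^{O(\eps\log(1/\eps))g}$. Now let $\eps\to0$.

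The function $\chi$ is a limit of the convex functions $g^{-1}\log(F_g(x)/(2g)!)$, so it is convex. At each point it is touched from above by the differentiable function $-2\log\cA(\lambda,\cdot)$, where $\lambda$ is a maximizer. Hence it is differentiable, and therefore $C^1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Let $f(\gamma)=\inf_{x<x_0}(\gamma\chi(x)-x)$ for $\gamma\ge0$. By \eqref{eq:upper} and Lemma~\ref{lem:crude}, $f$ is finite. It is concave and upper semicontinuous, hence continuous, and $f(0)=-x_0$. It suffices to show that $d^{-1}\log\nu_{d,g}\to f(\gamma)$ whenever $g/d\to\gamma$. The upper bound is \eqref{eq:upper}.

If $\gamma=0$, glue diagrams of genus $g$ and degree $h=\max(g,\lceil\sqrt d\,\rceil)$ to diagrams of genus $0$ and degree $d-h$. Lemma~\ref{lem:crude} and \eqref{eq:fixed} give the lower bound.

Let $\gamma>0$. Since $f(2\gamma)$ is finite, there are points $x$ with $\gamma\chi'(x)<1$. Fix one. By \eqref{eq:upper} at points near $x$, the sum $F_g(x)$ is dominated by the degrees $d'=g\chi'(x)+o(g)$. By Theorem~\ref{thm:potential}, one such $d'<d$ has $\log\nu_{d',g}=g\chi(x)-d'x+o(g)$. Gluing on diagrams of genus $0$ and degree $d-d'$ gives
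\[
\liminf\frac1d\log\nu_{d,g}\ge f(\gamma)-\big(1-\gamma\chi'(x)\big)(x_0-x).
\]
Let $x$ increase to the supremum of its allowed values. Since $\chi'$ is continuous, one of the two factors in the last term tends to $0$.
\end{proof}

\section{Larger Genus}\label{sec:large}

Number the vertices $1,\dots,d$. An edge $i\to j$ has \emph{length} $\ell=j-i$, and \emph{gap} $j$ lies between the vertices $j$ and $j+1$. The edges over gap $j$ have total weight at most $j$, so $\sum_{\rm edges}w\ell\le d^2/2$.

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Let $\Phi=\min_s(g\log D(s)+sd^2/2)$. We must show that $\log(g!\,P_{d,g})=\Phi+o(g)$.

\emph{Upper bound.}
Since $-D'/D\ge c/s$ and $g/d\to\infty$, the minimizer satisfies $s\ge1/d$. Insert a factor $e^{-sw\ell}$ on each edge, at the price $e^{sd^2/2}$. Fix the times $t_1<\dots<t_d$, and choose a spanning tree rooted at vertex $1$. The $g$ other edges have mass at most $D(s)^g/g!$. The legs have mass at most $d^d/d!$. Fix these edges and legs. Fix also the number of children of each vertex, in at most $4^d$ ways.

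Now reveal the tree. At each step, take the first remaining vertex $i$ all of whose children are known, and choose its parent. The weight $w$ of the new edge is already determined by the divergence conditions. So the sum over the parent is at most
\[
2M_i\sum_\ell w^2\ell e^{-sw\ell}\le\frac{2M_i}{s^2},\qquad\text{where }M_i=\max_{j\ne i}\frac{|t_j-t_i|}{|j-i|}.
\]
By the Hardy--Littlewood maximal inequality, the $k$th largest $M_i$ is at most $C/k$. The trees therefore contribute at most $C^ds^{2-2d}/d!$. The times have volume $1/d!$. Hence $g!\,P_{d,g}\le C^de^\Phi$, for a larger $C$.

\emph{Lower bound.}
Fix a small $\eta$. If $g\ge(1-\eta)d^2/2$, the choice $s=\log(1/\eta)$ shows that $\Phi\le O(\eta\log(1/\eta))g$, and $N_{d,g}\ge1$ suffices. So assume $g\le(1-\eta)d^2/2$, and fix $\eps\ll\eta$. Choose $L$ such that the part $D_L$ of $D$ with $\ell\le L$ is at least $(1-\eps)D$ for all $s$. This is possible because the terms of length $\ell$ sum to $O(D/\ell^2)$.

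Let $d_1=\lfloor(1-\eps)d\rfloor$, and spread the legs evenly over the last $d-d_1$ vertices. The weight over gap $j$ must then be $j$ for $j\le d_1$, and it is at least $d-j$ afterwards. Put $\tau_j=2(1-3\eps)j/d_1^2$ for $1\le j<d_1$, and $\tau_j=\eps/(2d)$ otherwise. Restrict each $t_{j+1}-t_j$ to $[\tau_j,(1+\eps)\tau_j]$, where $t_0=0$.

Draw random edges independently, as follows. Choose a gap $j$ with $\sqrt d\le j<d_1-L$, with probability proportional to $j$. Then choose an edge over it, of length $\ell\le L$ and weight $w$, with probability $w^2e^{-sw\ell}/D_L(s)$. Here $s$ is determined by $g\,\mathbb E(w\ell)=(1-3\eps)d_1^2/2$. It satisfies $sd^2\le C(\eta)g$.

Suppose first that the number of edges is Poisson with mean $(1+\eps)g$. The expected weight over gap $j$ is at most $(1-2\eps)j$. By Markov's inequality, this weight is at most $(1-\eps)j$ with probability at least $\eps$. These events are decreasing, so by Harris's inequality they all hold with probability at least $\eps^d$. Fewer than $g$ edges occur with probability at most $e^{-cg}$. So, by monotonicity, for exactly $g$ edges the events all hold with probability at least $\eps^d/2$. We may also require $\sum w\ell\ge(1-4\eps)d_1^2/2$, since this fails with probability at most $e^{-cg}$.

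Complete the diagram by one edge $j\to j+1$ for each $j$, carrying the remaining weight. The result is connected and has genus $g$. Forgetting which edges were added loses a factor at most $(1+g/d)^d=e^{o(g)}$. The added edges, the legs and the times contribute at least $c^d$. The random edges contribute at least
\[
\frac1{g!}\big((1-4\eps)D_L(s)\big)^g\,e^{s(1-4\eps)d_1^2/2}\,\frac{\eps^d}{4}\ \ge\ \frac{1}{g!}\,e^{\Phi-O(\eps)g-o(g)} .
\]
Let $\eps\to0$, and then $\eta\to0$.
\end{proof}

\end{document}
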